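# Strange attractors in the smallest chimera network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three identical, globally coupled Kuramoto oscillators with inertia have chaotic chimera attractors. For every sufficiently strong coupling, a set of phase lags of positive measure gives an attractor with a positive Lyapunov exponent and a basin of positive volume, on which two oscillators stay locked and the third drifts. Chaotic invariant sets of chimera trajectories exist throughout an explicit interval of phase lags, and the number of coexisting stable chimeras is unbounded. These states occur at small phase lag, where full synchrony is stable. The proof rests on an explicit limit of the Poincaré map.

---

In a chimera state, identical oscillators split spontaneously into a synchronized group and a desynchronized one. Such states were first found in large rings of phase oscillators [1,2] and have since been reported in many models and experiments [3]. For finite networks, Ashwin and Burylko [4] introduced *weak chimeras*, in which some but not all oscillators share a mean frequency.

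Maistrenko *et al.* [5] found by simulation that three oscillators with inertia suffice. They observed in-phase, anti-phase and chaotic chimeras, the last at phase lags above $\pi/2$. Periodic two-cluster states have since been treated analytically [6,7]. Global bifurcations have been located by numerical continuation [8,9], and chaos in this and related networks has been explored numerically [10–12]. Bick and Ashwin [13] proved a persistence theorem for weak chimeras in larger modular networks, but the chaos itself is established there by simulation. To our knowledge, no chaotic chimera attractor has been proved to exist in the model of [5].

This Letter gives such a proof, without computer assistance, for all sufficiently large coupling strengths. We obtain (i) chimera horseshoes on a whole interval of phase lags, (ii) chaotic chimera attractors for a set of phase lags of positive measure, and (iii) arbitrarily many coexisting stable chimeras. All three lie next to the homoclinic bifurcation that, at the coupling examined in [5], produces a single stable periodic orbit up to symmetry.

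The model is

$$m\ddot\theta_i+\varepsilon\dot\theta_i=\omega+\frac{\mu}{3}\sum_{j=1}^{3}\sin(\theta_j-\theta_i-\alpha),\qquad i=1,2,3, \tag{1}$$

with $m,\varepsilon,\mu>0$. Measure time in units of $\sqrt{m/\mu}$ and put

$$\gamma=\frac{\varepsilon}{\sqrt{m\mu}},\qquad \varphi=\theta_3-\frac{\theta_1+\theta_2}{2},\qquad \psi=\theta_1-\theta_2 .$$

Strong coupling means small $\gamma$. The phase differences obey

$$\begin{aligned}
\ddot\varphi+\gamma\dot\varphi&=\tfrac13\left[\sin\alpha\cos\psi-\cos\tfrac{\psi}{2}\,(3\cos\alpha\sin\varphi+\sin\alpha\cos\varphi)\right],\\
\ddot\psi+\gamma\dot\psi&=-\tfrac23\left[\cos\alpha\sin\psi+\sin\tfrac{\psi}{2}\cos(\varphi-\alpha)\right].
\end{aligned}\tag{2}$$

The right-hand sides are $f+g\psi^2+O(\psi^4)$ and $-Q\psi+O(\psi^3)$, where

$$f=-\cos\alpha\sin\varphi+\tfrac13\sin\alpha\,(1-\cos\varphi),\quad g|_{\alpha=0}=\tfrac18\sin\varphi,\quad Q=\tfrac13[2\cos\alpha+\cos(\varphi-\alpha)].$$

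The plane $\psi=\dot\psi=0$ is invariant and contains a saddle at $\varphi_s=\pi-2\arctan(\frac13\tan\alpha)$. At $\alpha=\gamma=0$ the motion in this plane is that of a pendulum, with separatrix $\varphi_0(t)=4\arctan e^t-\pi$. The Melnikov integral [14] is

$$\int_{-\infty}^{\infty}\dot\varphi_0\left[\tfrac{\alpha}{3}(1-\cos\varphi_0)-\gamma\dot\varphi_0\right]dt=\tfrac{2\pi}{3}\alpha-8\gamma .$$

Hence an increasing homoclinic solution $\varphi_h(t)$, with $\varphi_h(0)=0$, persists along a smooth curve

$$\alpha_h(\gamma)=12\gamma/\pi+O(\gamma^2).$$

On this curve the saddle has eigenvalues $\lambda$ and $-\nu$ in the plane, with $\lambda=1+O(\gamma)$ and $\nu=\lambda+\gamma$. Its transverse eigenvalues are $-\gamma/2\pm ik_\gamma$, where $k_\gamma\to k=1/\sqrt3$ as $\gamma\to0$. The stable manifold theorem with parameters gives, uniformly in small $\gamma$,

$$\varphi_h(t)=\begin{cases}\varphi_s-c_+e^{-\nu t}\,[1+O(e^{-t/2})],&t\ge0,\\ \varphi_s-2\pi+c_-e^{\lambda t}\,[1+O(e^{t/2})],&t\le0.\end{cases}\tag{3}$$

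These expansions may be differentiated in $t$, and $c_\pm\to4$.

We call a trajectory a *chimera* if $\theta_1-\theta_2$ stays bounded and $\liminf_{t\to\infty}(\theta_3-\theta_1)/t>0$. An *SRB measure* is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Its *basin* is the set of initial states along whose orbits the time averages of all continuous functions converge to their integrals. Define $\sigma>1$ by

$$\sinh(\ln\sigma)=\frac{\left|\cos\left(\frac{\pi}{2}\sqrt{11/3}\right)\right|}{\sinh(\pi/\sqrt3)}, \tag{4}$$

so that $\sigma\approx1.386$ and $2\ln\sigma\approx0.652$. Write the distance from the homoclinic curve as

$$\alpha-\alpha_h(\gamma)=e^{-\ell/\gamma}.$$

**Theorem.** *Fix $0<\eta<\ln\sigma$ and an integer $K\ge1$. There are $\gamma_0,c>0$ such that the following hold for every $0<\gamma<\gamma_0$.*

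*(i) For every $\alpha$ with $\eta\le\ell\le2\ln\sigma-\eta$, system (2) has a compact invariant set of chimeras on which a Poincaré map is semiconjugate to the full shift on two symbols.*

*(ii) The range $2\ln\sigma-\eta<\ell<2\ln\sigma$ contains at least $c/\gamma$ disjoint intervals of $\alpha$ on which (2) has a trapping region consisting of chimeras. Each interval contains a set of positive Lebesgue measure for which this region carries an ergodic SRB measure. Its basin has positive four-dimensional volume, and on the basin the mean frequencies exist and satisfy $\bar\omega_1=\bar\omega_2<\bar\omega_3$.*

*(iii) The same range contains an interval of $\alpha$ on which (2) has at least $K$ asymptotically stable periodic chimeras, no two of them related by a permutation of the oscillators.*

We first compute the return map near the loop. At $\alpha=\gamma=0$, a small splitting of the synchronized pair obeys

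$$\ddot u+\left(\tfrac13+\tfrac23\operatorname{sech}^2t\right)u=0 \tag{5}$$

along the separatrix. Let $R(\cdot)$ denote rotation of the plane. Every solution satisfies $(u,-\dot u/k)=R(kt)z_\pm+o(1)$ as $t\to\pm\infty$, and $z_+=Sz_-$ for a fixed matrix $S$.

In complex notation $Sz=Az+B\bar z$, where $|A|^2-|B|^2=1$ and $|B|^2$ is the ratio of the reflection and transmission probabilities. For the potential in (5), $|B|$ equals the right-hand side of (4) [15]. Thus $\det S=1$, and the singular values $|A|\pm|B|$ of $S$ are $\sigma^{\pm1}$.

The transverse energy $I=3\dot u^2+(2+\cos\varphi_0)u^2$ of a solution of (5) satisfies

$$\dot I=-u^2\dot\varphi_0\sin\varphi_0,\qquad I(\pm\infty)=|z_\pm|^2. \tag{6}$$

Call a time $T>0$ *admissible* if $k_\gamma T\in4\pi\mathbb Z$, and set

$$b=e^{-\gamma T/2},\qquad \beta=32e^{-\lambda T},\qquad \alpha=\alpha_h+\beta w .$$

For $b$ and $w$ in compact subsets of $(0,1)$ and $(0,\infty)$,

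$$\ell=2\ln(1/b)+O(\gamma). \tag{7}$$

On the section $\varphi=0\pmod{2\pi}$ write $\dot\varphi=\dot\varphi_h(0)+\beta v$ and $(\psi,\dot\psi)=\sqrt{8\beta}\,(u,\dot u)$. As coordinates on the section we take

$$E=2v+3u^2+3\dot u^2+\pi w/3$$

and the outgoing amplitude $z=z_+$ of the solution of (5) with initial data $(u,\dot u)$.

**Lemma 1.** *Let $b$ range over a compact subset of $(0,1)$, and $(E,z,w)$ over a compact set on which $E>|z|^2$. For small $\gamma$ and admissible $T$, the first-return map $\Pi$ is defined there. Its difference from the map*

$$E'=b^2E+\tfrac{2\pi}{3}w,\qquad z'=b\,S\,R\!\left(-k\ln(E-|z|^2)\right)z \tag{8}$$

*tends to zero uniformly as $\gamma\to0$, together with any fixed number of derivatives in $(E,z,w)$. A return takes time $T+O(1)$, during which $\varphi$ gains $2\pi$ and $\psi=O(\sqrt\beta)$.*

For $b=1$ and $w=0$, Eq. (8) is the known return map of a Hamiltonian saddle-center loop [16–18]. Here a return lasts a time of order $1/\gamma$, so a finite amount of dissipation survives in the limit.

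*Proof.* As in Lin's method [19], we match a forward and a backward half-orbit near the saddle. We allow $(E,z,w)$ to lie in any fixed complex ball, reading $|z|^2$ as $z_1^2+z_2^2$. All bounds below are uniform in these data, in $b$, and in small $\gamma$. Bounds on $\xi$ and $u$ include their first time derivatives.

Substitute $\varphi=\varphi_h+\beta\xi$ and $\psi=\sqrt{8\beta}\,u$ into (2), with $\xi(0)=0$ and $\dot\xi(0)=v$. This gives

$$\ddot\xi+\gamma\dot\xi-f_\varphi\,\xi=wf_\alpha+8gu^2+N_1,\qquad \ddot u+\gamma\dot u+Qu=N_2, \tag{9}$$

with coefficients evaluated at $(\varphi_h(t),\alpha_h)$. While $u$ and $\beta\xi$ remain bounded,

$$N_1=O\big(\beta(1+|\xi|)^2\big),\qquad N_2=O\big(\beta(1+|\xi|)\big).$$

By (3), the coefficients differ from constants by $O(e^{-|t|/2})$. Gronwall's inequality therefore bounds the propagators of the two homogeneous equations by $O(e^{\lambda(t-s)})$ and $O(1)$ for $0\le s\le t$.

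Let $(\xi_1,u_1)$ solve (9) with $N_1=N_2=0$ and the same initial data. Then $u_1=O(1)$ and $\xi_1=O(e^{\lambda t})$. As long as $|u-u_1|\le1$, $|\xi-\xi_1|\le e^{\lambda t}$ and $0\le t\le T/2$, variation of constants gives first $u-u_1=O(\beta e^{\lambda t})$ and then $\xi-\xi_1=O(\beta e^{2\lambda t})$. Since $\beta e^{\lambda T/2}=O(\sqrt\beta)$, these bounds improve the assumed ones. Hence, on all of $[0,T/2]$,

$$u-u_1=O(\sqrt\beta),\qquad \xi-\xi_1=O(\sqrt\beta\,e^{\lambda t}). \tag{10}$$

The same argument works on $[-T/2,0]$ with $e^{\nu|t|}$ in place of $e^{\lambda t}$, because $e^{\gamma T}$ is bounded.

Variation of constants about the limiting constant-coefficient equations yields

$$\begin{aligned}
(\xi_1,\dot\xi_1)&=e^{\lambda t}\left[C_+(1,\lambda)+O(e^{-t/2})\right],&&t\ge0,\\
(\xi_1,\dot\xi_1)&=e^{-\nu t}\left[C_-(1,-\nu)+O(e^{t/2})\right],&&t\le0 .
\end{aligned}$$

The function $\tilde u=e^{\gamma t/2}u_1$ solves $\ddot{\tilde u}+[k_\gamma^2+O(e^{-|t|/2})]\tilde u=0$, which tends to (5) as $\gamma\to0$. Therefore, for $\pm t\ge0$,

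$$(\tilde u,-\dot{\tilde u}/k_\gamma)=R(k_\gamma t)\left[z_\pm+o(1)+O(e^{-|t|/2})\right].$$

Here $z_+=z$, $z_-=S^{-1}z$, and $o(1)$ refers to $\gamma\to0$.

To find $C_\pm$, consider $W=e^{\gamma t}(\dot\varphi_h\dot\xi_1-\ddot\varphi_h\xi_1)$. Since $\dot\varphi_h$ solves the homogeneous equation for $\xi$,

$$\dot W=e^{\gamma t}\dot\varphi_h\,(wf_\alpha+8gu_1^2),\qquad W(0)=\dot\varphi_h(0)\,v .$$

By (3), $W(+\infty)=c_+\nu(\lambda+\nu)C_+$ and $W(-\infty)=-c_-\lambda(\lambda+\nu)C_-$. Thus $W(\pm\infty)=\pm8C_\pm+o(1)$. By (6), $\dot W$ tends to $\frac w3\dot\varphi_0(1-\cos\varphi_0)-\dot I$, and it is $O(e^{-|t|/2})$. Integrating, with $\dot\varphi_0(0)=2$, we find $W(\pm\infty)=W_\pm+o(1)$, where

$$W_+=E-|z|^2,\qquad W_-=E-\tfrac{2\pi}{3}w-|z_-|^2. \tag{11}$$

Near the saddle use the variables

$$X=\tfrac14e^{\lambda T/2}(\varphi-\varphi_s,\dot\varphi),\qquad Z=(u,-\dot u/k_\gamma).$$

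By (3), (10), (11) and the admissibility of $T$, the orbit leaving $(E,z)$ at $\varphi=0$ reaches, after time $T/2$,

$$X=W_+(1,1)-b\,(1,-1)+o(1),\qquad Z=b^{1/2}z+o(1).$$

The orbit through $(E',z')$ at $\varphi=2\pi$, followed backward for time $T/2$, reaches

$$X=(1,1)-b^{-1}W_-'\,(1,-1)+o(1),\qquad Z=b^{-1/2}z_-'+o(1).$$

On bounded complex sets of $(X,Z)$, the vector field is its linear part at the saddle plus $O(\sqrt\beta)$. Up to $o(1)$, its flow over a bounded complex time $\tau$ multiplies the vectors $(1,\pm1)$ by $e^{\pm\tau}$ and applies $R(k\tau)$ to $Z$. The two half-orbits therefore join, with total time $T+\tau$, when

$$W_+e^{\tau}=1+o(1),\qquad W_-'=b^2e^{-\tau}+o(1),\qquad z_-'=bR(k\tau)z+o(1). \tag{12}$$

The error terms are holomorphic in $(E,z,w,E',z',\tau)$ and real for real arguments. By Cauchy's estimates their derivatives also tend to zero.

Without the errors, (12) is a nondegenerate triangular system for $(\tau,W_-',z_-')$. Its real solution has $\tau=-\ln W_+$, and (11) turns it into (8). The implicit function theorem now gives the asserted convergence. The matched orbit stays within $O(\sqrt\beta)$ of the loop, so it meets the section only at its two ends and has $\psi=O(\sqrt\beta)$. ∎

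In particular, every orbit whose returns stay in one such compact set is a chimera.

The constant (4) can be checked against published data. For $b=1$ and $w=0$, the linearization of (8) at $z=0$ is alternately unstable and stable as $\ln E$ varies. The intervals have lengths $2k^{-1}\arctan|B|\approx1.11$ and $k^{-1}(\pi-2\arctan|B|)\approx4.33$. The values found numerically for the undamped three-rotor problem are $1.1$ and $4.3$ [20].

We now simplify (8) for $w>0$. Write $S=R(\chi_1)DR(\chi_2)$ with $D=\operatorname{diag}(\sigma,\sigma^{-1})$, and put

$$E_*=\frac{2\pi w}{3(1-b^2)},\quad E=E_*(1+h),\quad z=\sqrt{E_*}\,R(\chi_1)\zeta,\quad \Theta=\chi_1+\chi_2-k\ln E_* .$$

The map becomes

$$h'=b^2h,\qquad \zeta'=bD\,R\!\left(\Theta-k\ln(1+h-|\zeta|^2)\right)\zeta. \tag{13}$$

Its fixed point $h=0$, $\zeta=0$ is the in-phase chimera. If $b\sigma<1$, this point attracts every orbit that remains in the domain. So $\ell=2\ln\sigma$ will turn out to be the exact threshold for chaos in the limit map.

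For $0<|\zeta|<1$ introduce

$$y=1-|\zeta|^2,\qquad \vartheta=\arg\zeta+\Theta-k\ln y,$$

and let $\rho=\sigma^{-2}$, $d=\sqrt{1-\rho^2}$ and $q=e^{2\pi/k}$. On the invariant plane $h=0$, for $|\vartheta|<\pi/2$, Eq. (13) reads

$$y'=1-b^2\sigma^2(1-y)(1-d^2\sin^2\vartheta),\qquad \vartheta'=\arctan(\rho\tan\vartheta)+\Theta-k\ln y'\pmod{2\pi}.$$

Choose any sequence of *levels* $L_i\in e^{\Theta/k}q^{\mathbb Z}$. The angular equation holds if

$$y_i=L_i\exp\frac{\arctan(\rho\tan\vartheta_{i-1})-\vartheta_i}{k}. \tag{14}$$

With this substitution, we get an orbit from each solution of the three-term recurrence

$$1-b^2\sigma^2(1-y_i)(1-d^2\sin^2\vartheta_i)-y_{i+1}=0. \tag{15}$$

For small levels the equations (15) nearly decouple. This is an anti-integrable limit in the sense of Aubry and Abramovici [21].

*Proof of (i).* Given $\alpha$, choose an admissible $T$ with $1\le w\le e^{4\pi\lambda/k_\gamma}$. By (7), $b$ lies in a fixed compact subset of $(1/\sigma,1)$. Take all $L_i$ equal to a level $L\in[L_*/q,L_*]$, where $L_*$ is a small constant.

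At $L=0$, Eq. (15) reduces to $b^2\sigma^2(1-d^2\sin^2\vartheta_i)=1$. This has two simple roots $\pm\vartheta_*$ in $(-\pi/2,\pi/2)$, because $b^2\sigma^{-2}<1<b^2\sigma^2$. If $L_*$ is small, the implicit function theorem in the space of bounded sequences continues every two-sided sequence of these roots to a solution of (15). The linearization of (15) is diagonally dominant, with an inverse bounded uniformly in the sequence, $b$ and $L$.

Fix $L_*$. Along these orbits, the linearized orbit equations of the three-dimensional map (13) also have a uniformly bounded inverse. Indeed, the $h$ equation is solved first, using $b^2<1$. The angular equation then eliminates the variations of $y_i$, and the linearization of (15) remains.

By Lemma 1 and the implicit function theorem, all these orbits persist for $\Pi$ when $\gamma$ is small. They lie in two disjoint compact boxes in the domain of $\Pi$, around $\vartheta=\pm\vartheta_*$. The points whose full orbits stay in the boxes form a compact invariant set of chimeras. The itinerary maps this set continuously onto the full two-shift. ∎

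An attractor needs a fold as well as stretching. We produce one by raising the level once in every $n$ returns. The rescaling is modeled on the one used near homoclinic tangencies [22,23], but here it can be done directly.

**Lemma 2.** *Fix $n\ge2$, a compact box in $\mathbb R^3$, a compact interval of values of $a$, and a tolerance. Let $b^2\sigma^2=1+\delta^2$ with $\delta>0$ sufficiently small. There are an analytic change of parameter $w=w(a)>0$, with $dw/da\ne0$, and a chart depending analytically on $a$, in which the $n$th iterate of (8) is within the tolerance of*

$$H_a(x_1,x_2,x_3)=(a-x_1^2-Jx_2,\;x_1,\;Jx_3),\qquad J=\sigma^{-2n}. \tag{16}$$

*The distance is measured in the $C^3$ norm in $(x,a)$ on the given sets. On compact intervals of $\delta$, the choices can be made continuous in $\delta$.*

*Proof.* First let $h=0$. Define $p$ by $\delta^2p=e^{\Theta/k}$, so that $p$ is a constant multiple of $1/w$. Put $\vartheta_i=\delta U_i/d$ and $L_i=\delta^2P_i$, where $P_i=qp$ if $n$ divides $i$ and $P_i=p$ otherwise.

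Let $G_i$ be the left-hand side of (15) divided by $\delta^2$. It is analytic in all variables, including at $\delta=0$, and

$$\begin{gathered}
G_i=U_i^2-1+P_i-P_{i+1}+O(\delta),\\
\frac{\partial G_i}{\partial U_{i+1}}=\frac{\delta P_{i+1}}{kd}+O(\delta^2),\qquad
\frac{\partial G_i}{\partial U_{i-1}}=\frac{\delta\rho P_i}{kd}+O(\delta^2).
\end{gathered}\tag{17}$$

At $\delta=0$ and $p=p_0=1/(q-1)$ there is an $n$-periodic solution with $U^0_0=0$, $U^0_i=1$ for $1\le i\le n-2$, and $U^0_{n-1}=\sqrt2$. Only the root $U_0^0$ is degenerate.

Near this solution, the equations $G_1=\dots=G_{n-1}=0$ determine $U_1,\dots,U_{n-1}$ analytically in terms of $U_0,U_n,p,\delta$. Their Jacobian matrix $M$ is tridiagonal, so Cramer's rule gives

$$\frac{\partial U_1}{\partial U_n}=\frac{(-1)^{n-1}}{\det M}\prod_{i=1}^{n-1}\frac{\partial G_i}{\partial U_{i+1}},\qquad
\frac{\partial U_{n-1}}{\partial U_0}=\frac{(-1)^{n-1}}{\det M}\prod_{i=1}^{n-1}\frac{\partial G_i}{\partial U_{i-1}}. \tag{18}$$

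Eliminate $U_{-n+1},\dots,U_{-1}$ in the same way, and write $(s_-,s,s_+)=(U_{-n},U_0,U_n)$. The remaining equation $G_0=0$ becomes $\Gamma(s_-,s,s_+;p,\delta)=0$, where $\Gamma$ is analytic and

$$\Gamma|_{\delta=0}=s^2+(q-1)(p-p_0).$$

By (17) and (18), $\delta^{-n}\partial\Gamma/\partial s_+$ and $\delta^{-n}\partial\Gamma/\partial s_-$ are analytic. At the base point their values are $\Lambda$ and $\rho^n\Lambda$, where

$$\Lambda=\frac{(-1)^{n-1}\,q\,p_0^{\,n}}{(kd)^n\prod_{i=1}^{n-1}2U_i^0}\neq0 .$$

The implicit function theorem gives $s_*=O(\delta)$ and $p_*=p_0+O(\delta)$ such that $\Gamma=\partial\Gamma/\partial s=0$ at $(s_*,s_*,s_*;p_*,\delta)$. Substitute

$$s=s_*+\Lambda\delta^nx,\qquad s_\pm=s_*+\Lambda\delta^nx_\pm,\qquad p=p_*-\frac{\Lambda^2\delta^{2n}}{q-1}\,a .$$

Taylor's formula yields

$$\frac{\Gamma}{\Lambda^2\delta^{2n}}=x^2-a+x_++\rho^nx_-+O(\delta).$$

The remainder is analytic, so its derivatives are also $O(\delta)$ on compact sets. Solving $\Gamma=0$ gives $x_+=a-x^2-Jx_-+O(\delta)$ in $C^3$.

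The pair $(x_1,x_2)=(x,x_-)$ determines the point $(\vartheta_0,y_0)$. Here $\vartheta_0$ is a nonconstant affine function of $x$ alone, and $\partial y_0/\partial x_-\ne0$ by (14) and (18). This defines a chart on any fixed rectangle once $\delta$ is small. We take the rectangle large enough to contain the relevant images as well. In this chart the $n$th iterate is $(x,x_-)\mapsto(x_+,x)$.

Finally put $h=rx_3$, choosing $r>0$ after $\delta$. Since $h'$ does not depend on $\zeta$, the third component of the iterate is exactly $b^{2n}x_3=(J+O(\delta^2))x_3$. The first two components differ from their values at $h=0$ by $O(r)$ in $C^3$. One small $r$ serves a whole compact interval of $\delta$. ∎

Lemma 2 transfers to the flow as follows. Fix a nondegenerate compact interval of small $\delta>0$. The charts and their first $n$ images then lie in a compact set to which Lemma 1 applies. For small $\gamma$, the map $\Pi^n$ is therefore within twice the tolerance of (16), for every admissible $T$ whose $b$ corresponds to that interval.

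These $T$ fill an interval of length proportional to $1/\gamma$ with spacing $4\pi/k_\gamma$. Each gives a window

$$\alpha=\alpha_h+32e^{-\lambda T}w(a),$$

with $w(a)$ in a fixed compact subset of $(0,\infty)$. Keeping every $j$th value of $T$, for a large fixed $j$, leaves at least $c/\gamma$ disjoint windows. By (7), they satisfy $2\ln\sigma-\eta<\ell<2\ln\sigma$ if first $\delta$ and then $\gamma$ are small.

For the attractors we use a theorem of Wang and Young [24]. Their theory was applied to periodically forced homoclinic loops in [25]. We need the following case. Let $\mathcal X=\mathcal I\times\mathcal D$ be the product of a compact interval and the closed unit disk. Let $F_a:\mathcal X\to\operatorname{int}\mathcal I$ be a $C^3$ family such that $F_a(\cdot,0)$ has a single critical point $\hat x$, which is nondegenerate. Assume that at some $a_*$:

- (a) The map $F_{a_*}(\cdot,0)$ has negative Schwarzian derivative, all its periodic orbits are repelling, and the orbit of its critical value stays away from $\hat x$. These conditions imply the Misiurewicz condition of [24]; see [26].
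- (b) The critical value, and the continuation of the point with its itinerary at $a_*$, have different derivatives in $a$.
- (c) The derivative of $F_{a_*}$ along $\mathcal D$ is nonzero at $(\hat x,0)$.

Then every family of embeddings $\mathcal X\to\mathcal X$ sufficiently close to $(F_a,0)$, in the $C^3$ norm in the point and the parameter, has an SRB measure for a set of $a$ of positive measure.

*Proof of (ii).* Take $\mathcal I=[-1.7,1.7]$, $a\in[1.5,1.58]$ and $F_a=a-x_1^2-x_2/10$. Its values lie in $[-1.49,1.68]$, and (c) holds.

Let $a_*\approx1.5437$ be the real root of $a^3-2a^2+2a-2=0$. The map $x\mapsto a-x^2$ has the repelling fixed point $x_f(a)=(\sqrt{1+4a}-1)/2$. At $a_*$ its critical orbit is

$$0\mapsto a_*\mapsto-x_f\mapsto x_f .$$

A nonrepelling real cycle of a quadratic map would attract the critical point, so (a) holds. The continuation in (b) is $\sqrt{a+x_f(a)}$. Its derivative at $a_*$ is $[1+(1+4a_*)^{-1/2}]/(2a_*)<1$, whereas the critical value has derivative $1$. Thus (b) holds.

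With $10Jx_2$ as the new second coordinate, (16) becomes $(F_a,\,10Jx_1,\,Jx_3)$. This tends to $(F_a,0)$ as $n\to\infty$. Choose $n$ large, then $\delta$ and $r$ small, and finally $\gamma$ small. In each window, $\Pi^n$ is then a family of embeddings of $\mathcal X$ into its interior to which the theorem applies. The orbits through $\mathcal X$ form a trapping region, and they are chimeras by Lemma 1. Since $a\mapsto\alpha$ is a diffeomorphism, an SRB measure exists for a set of $\alpha$ of positive measure.

The derivative of $\Pi^n$ is close to a matrix of rank one, so it uniformly contracts two-dimensional areas. The measure therefore has one positive and two negative exponents. An SRB measure without zero exponents has an ergodic component that is SRB and has a basin of positive volume [27]. Its suspension is the required measure for (2).

On the basin, $\dot\varphi$ has a positive time average and $\dot\psi$ has average zero. Each $\dot\theta_i$ is bounded, and the right-hand side of (1) is a continuous function of the phase differences. Averaging (1) in time shows that every $\bar\omega_i$ exists. Hence $\bar\omega_1=\bar\omega_2<\bar\omega_3$. ∎

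*Proof of (iii).* For every sufficiently small $J>0$, the Hénon map $(x_1,x_2)\mapsto(a-x_1^2-Jx_2,x_1)$ has infinitely many hyperbolic attracting cycles for some $a$. This is the Newhouse phenomenon in the Hénon family [22,28]. Fix a large $n$ and such an $a$, and select $2nK$ of the cycles. With $x_3=0$ they are hyperbolic attracting cycles of (16).

Apply Lemmas 1 and 2 on a box containing them. For small $\gamma$ they persist as distinct attracting cycles of $\Pi^n$ on an interval of $\alpha$. A periodic orbit of the flow accounts for at most $n$ cycles of $\Pi^n$. The only nontrivial permutation that keeps oscillator 3 as the drifting one is $1\leftrightarrow2$. At least $K$ inequivalent stable chimeras remain. ∎

In conclusion, chaotic chimeras are true attractors of the three-oscillator network. At every sufficiently strong coupling, the birth of the in-phase chimera near $\alpha=12\varepsilon/(\pi\sqrt{m\mu})$ is accompanied by (i) horseshoes, (ii) strange attractors, and (iii) multistability that grows without bound with $\mu$. By Lemma 1 and (7), the third oscillator drifts in the original time at the rate $(2\pi\varepsilon/m\ell)[1+O(\gamma)]$. For the attractors above this is close to $\pi\varepsilon/(m\ln\sigma)\approx9.63\,\varepsilon/m$, independently of the coupling strength.

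The result is asymptotic. We give no value for $\gamma_0$, and both the parameter windows and the splitting $\theta_1-\theta_2$ are exponentially small in $1/\gamma$. The particular attractor observed in [5] at $\mu=0.06$, $\alpha=1.765$ lies outside this regime and is not covered by the proof.
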